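\documentclass[a4paper,12pt,leqno,oneside]{amsart}
\usepackage{amssymb,hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\chii}{{\mathbb C}\mathbf{H}^{2}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[A Miyaoka-Yau inequality for Einstein 4-manifolds]
{A Miyaoka-Yau inequality for negatively curved Einstein 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed oriented Einstein $4$-manifold satisfies
$\chi\geq 3|\tau|$ if its sectional curvature is negative and pointwise
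$\frac17$-pinched, or is at most $s/48$, where $s<0$ is the scalar
curvature. Equality characterizes the quotients of the complex hyperbolic
plane. The characteristic integrand has no sign under these hypotheses,
and no Seiberg-Witten invariant is assumed to be nonzero.

The proof makes the integrand nonnegative by adding a divergence built from
the lowest eigenform of the selfdual Weyl tensor. It also applies to
asymptotically complex hyperbolic Einstein metrics.
\end{abstract}

\maketitle

\section{Introduction}

Miyaoka \cite{Miy} and Yau \cite{Yau} proved that a compact complex surface
of general type satisfies $c_1^2\leq 3c_2$. In terms of the Euler
characteristic and the signature, this is $\chi\geq3\tau$, a statement which
makes sense on any closed oriented $4$-manifold $M$. If $M$ carries an
Einstein metric with scalar curvature $s$, then
\begin{equation}\label{eq:CW}
\chi-3\tau=\frac1{8\pi^2}\int_M\Big(3|W^-|^2-|W^+|^2+\frac{s^2}{24}\Big).
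\end{equation}
For a K\"ahler metric the last two terms cancel, and the inequality follows.
It fails for general Einstein metrics, as a K3 surface with its orientation
reversed shows.

Two extensions beyond complex geometry are classical. LeBrun \cite{Le95}
obtained the inequality for Einstein manifolds with a nonzero Seiberg-Witten
invariant. Ville \cite{Vil} obtained $\chi\geq3|\tau|$ for all metrics of
$\frac14$-pinched negative curvature. Under weaker curvature hypotheses, the
known inequalities have weaker constants. Bettiol, Kummer and Mendes
\cite{BKM} bound $|\tau|/\chi$ for every pinching constant. For Einstein
metrics of nonpositive sectional curvature, Hitchin \cite{Hit} proved
$\chi\geq(\frac32)^{3/2}|\tau|$, and the estimates of Gursky and LeBrun
\cite{GL} (see also \cite{Le99}) give $\chi\geq\frac{15}8|\tau|$.

These curvature results come from pointwise estimates of the integrands, and
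such estimates cannot give the constant $3$ below quarter pinching, even for
Einstein metrics. Indeed, for $0<y<1$, consider the Einstein curvature tensor
with
\begin{equation}\label{eq:example}
s=-12,\qquad W^-=0,\qquad W^+=\operatorname{diag}(-2,\,1-y,\,1+y).
\end{equation}
Its sectional curvatures fill the interval $[-2,-\frac{1-y}2]$, and it tends
to the curvature of the complex hyperbolic plane $\chii$ as $y\to0$. Yet the
integrand of \eqref{eq:CW} equals $-2y^2$. The same example shows that an
upper bound on the sectional curvature gives no pointwise sign once it
exceeds the complex hyperbolic value $s/24$.

We show that the sharp inequality persists beyond both thresholds. Write
$K_{\min}$ and $K_{\max}$ for the extreme sectional curvatures at a point.

\begin{theo}\label{th:main}
Let $(M,g)$ be a closed oriented Einstein $4$-manifold with $s<0$. Suppose
that at each point
\[
K_{\max}\leq \frac17\,K_{\min}\qquad\text{or}\qquad K_{\max}\leq\frac{s}{48}.
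\]
Then $\chi(M)\geq3|\tau(M)|$, with equality if and only if the universal
cover of $(M,g)$ is homothetic to $\chii$.
\end{theo}

Only one half of the curvature is needed for each orientation. Let
$\lambda_1\leq\lambda_2\leq\lambda_3$ be the eigenvalues of $W^+$, and
consider the condition
\begin{equation}\label{eq:H}
\min\,(\,7\lambda_3-\lambda_1,\ 8\lambda_3\,)\leq|s|
\quad\text{at every point.}
\end{equation}
It holds strictly when $W^+=0$, and also for every K\"ahler-Einstein metric
with $s<0$, where $\lambda_3=|s|/12$. It imposes no sign on the sectional
curvature.

\begin{theo}\label{th:weyl}
Let $(M,g)$ be a closed oriented Einstein $4$-manifold with $s<0$,
satisfying \eqref{eq:H}. Then
\begin{equation}\label{eq:weyl}
\int_M|W^+|^2\leq\int_M\frac{s^2}{24},
\end{equation}
with equality if and only if $g$ is locally K\"ahler, compatibly with the
orientation.
\end{theo}

Inequality \eqref{eq:weyl} is equivalent to
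$\int_M s^2\geq32\pi^2(2\chi+3\tau)$, which is the estimate that
\cite{Le95} derives from a solution of the Seiberg-Witten equations. It may
also be compared with the theorem of Gursky and LeBrun \cite{GL} that the
opposite inequality holds when $s>0$ and $W^+\not\equiv0$.

Our argument is local, so that it extends to asymptotically complex
hyperbolic Einstein (ACHE) metrics. For these, Biquard and Herzlich
\cite{BH} proved that the right-hand side of \eqref{eq:CW} converges to
$\chi-3\tau+\nu$, where $\nu$ is an invariant of the CR structure at
infinity. Rollin \cite{Rol} showed that this number is nonnegative when the
Kronheimer-Mrowka invariant of the filling is nonzero. Condition
\eqref{eq:H}, which always holds near infinity, can replace that assumption.

\begin{theo}\label{th:ache}
Let $(M,g)$ be an oriented ACHE $4$-manifold with CR infinity $X$, the
orientation being the complex one near infinity. If \eqref{eq:H} holds, then
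\[
\chi(M)-3\tau(M)+\nu(X)\geq0,
\]
with equality if and only if $g$ is locally homothetic to $\chii$.
\end{theo}

The natural question behind Theorem \ref{th:main} is whether
$\chi\geq3|\tau|$ holds for all Einstein metrics of nonpositive sectional
curvature. We do not settle it: we move the upper bound on the curvature
from $s/24$ to $s/48$, not to $0$. We do not claim that the constants
$\frac17$ and $\frac1{48}$ in the hypotheses are optimal.

The use of an eigenform of a harmonic $W^+$ as an almost Hermitian structure
goes back to Derdzi\'nski \cite{Der}. Wu \cite{Wu} and LeBrun \cite{Le21}
applied it to the largest eigenvalue, assumed simple, in order to detect
conformally K\"ahler metrics. We work with the lowest eigenvalue, and we must
allow it to be multiple. Where it is small, we use only its convexity as a
function of $W^+$. Where it is large, \eqref{eq:H} forces it to be simple,
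and the Lee form of the eigenform provides a second divergence, which
corrects the sign in \eqref{eq:example}.

Section \ref{sec:alg} translates the hypotheses into a condition on two
eigenvalue coordinates. Section \ref{sec:eigen} contains the differential
identities for the lowest eigenform. In section \ref{sec:div} we combine them
into a divergence inequality on the whole manifold, and in section
\ref{sec:pos} we check that the corrected integrand is nonnegative. The three
theorems are deduced in section \ref{sec:proofs}.

\subsection*{Notations}
Manifolds are connected, and the metric is scaled so that $\Ric=-3g$, hence
$s=-12$. Vectors and $1$-forms are identified, and $\Delta=\tr\nabla^2$. A
$2$-form $e^1\wedge e^2$ built from an orthonormal coframe has norm $1$. The
tensors $W^\pm$ are tracefree symmetric endomorphisms of $\Lambda^\pm$, with
$|W^\pm|^2=\tr (W^\pm)^2$. From now on we write $W$ for $W^+$.

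\section{The eigenvalues of the selfdual Weyl tensor}\label{sec:alg}

\begin{lem}\label{lem:sec}
The hypothesis of Theorem \ref{th:main} implies \eqref{eq:H} for both
orientations.
\end{lem}

\begin{proof}
Unit decomposable $2$-forms are the forms $(\varphi^++\varphi^-)/\sqrt2$ with
$\varphi^\pm\in\Lambda^\pm$ of unit length. The corresponding sectional
curvature is
\[
-1+\tfrac12\la W^+\varphi^+,\varphi^+\ra+\tfrac12\la W^-\varphi^-,\varphi^-\ra .
\]
Since $W^-$ is tracefree, $\varphi^-$ can be chosen so that the last term
vanishes. Hence $K_{\max}\geq-1+\lambda_3/2$ and
$K_{\min}\leq-1+\lambda_1/2$. Thus $7K_{\max}\leq K_{\min}$ gives
$7\lambda_3-\lambda_1\leq12$, and $K_{\max}\leq-\frac14$ gives
$8\lambda_3\leq12$.
\end{proof}

We define locally Lipschitz functions $x$ and $y$ on $M$ by
\[
\lambda_1=-2x,\qquad\lambda_2=x-y,\qquad\lambda_3=x+y,
\]
so that $0\leq y\leq3x$. K\"ahler-Einstein metrics have $(x,y)=(1,0)$. The
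function that we have to integrate is
\begin{equation}\label{eq:sigma}
\sigma=\frac12\Big(\frac{s^2}{24}-|W|^2\Big)=3-3x^2-y^2 .
\end{equation}
Condition \eqref{eq:H} says that $9x+7y\leq12$ or $x+y\leq\frac32$.
Equivalently, $x\leq\frac32$ and
\begin{equation}\label{eq:Y}
y\leq Y(x):=\begin{cases}
\frac17(12-9x)&\text{if }0\leq x\leq\frac34,\\[2pt]
\frac32-x&\text{if }\frac34\leq x\leq\frac32.
\end{cases}
\end{equation}

\begin{rem}\label{rem:simple}
One has $Y(x)<3x$ for $x>\frac25$. As $\lambda_2-\lambda_1=3x-y$, condition
\eqref{eq:H} implies that $\lambda_1$ is simple on the open set
$\{x>\frac25\}$.
\end{rem}

\section{The lowest eigenform}\label{sec:eigen}

We use three standard facts \cite{Bes,Der,Le21}. On an Einstein $4$-manifold,
$W$ is divergence free. Consequently it satisfies the Weitzenb\"ock formula
\begin{equation}\label{eq:WW}
\Delta W=\frac s2\,W-6W^2+2|W|^2\Id .
\end{equation}
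Finally, every selfdual $2$-form $\omega$ satisfies
\begin{equation}\label{eq:Wom}
2(dd^*\omega)^+=(dd^*+d^*d)\omega=-\Delta\omega-2W\omega+\frac s3\,\omega .
\end{equation}
Since $|W|^2=6x^2+2y^2$, formula \eqref{eq:WW} gives, for a unit eigenvector
$e$ associated with $\lambda_1$,
\begin{equation}\label{eq:W11}
-\tfrac12\la(\Delta W)e,e\ra=6x(x-1)-2y^2 .
\end{equation}

\subsection*{Where the eigenvalue is simple}
On the open set where $\lambda_1$ is simple, $x$ is smooth. Locally there is
a smooth eigenform $\omega_1=\la J_1\cdot,\cdot\ra$ for $\lambda_1$ with
$|\omega_1|^2=2$, unique up to sign, and $J_1$ is an almost complex structure.
If $(e_k)$ is an orthonormal frame, the vector field
\[
S=J_1\sum_k(\nabla_{e_k}J_1)e_k
\]
does not depend on that sign, so it is smooth on the whole of this open set.

Fix a point of the set. Complete $\omega_1$ there to an orthogonal basis
$\omega_i=\la J_i\cdot,\cdot\ra$ of $\Lambda^+$ with $|\omega_i|^2=2$,
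$W\omega_i=\lambda_i\omega_i$ and $J_1J_2=J_3$. The forms $\omega_2,\omega_3$
will not be differentiated, so $\lambda_2=\lambda_3$ is allowed. At this
point, write
\[
\nabla\omega_1=p\otimes\omega_2+q\otimes\omega_3,\qquad
\alpha=J_3p,\qquad\beta=-J_2q .
\]
Then $S=J_1(J_2p+J_3q)=\alpha+\beta$. We set $D=\beta-\alpha$, so that
\begin{equation}\label{eq:pq}
|p|^2+|q|^2=\tfrac12\big(|S|^2+|D|^2\big),\qquad |q|^2-|p|^2=\la S,D\ra .
\end{equation}

\begin{lem}\label{lem:identities}
Where $\lambda_1$ is simple, one has
\begin{align}
2\nabla x&=3x\,S+y\,D,\label{eq:grad}\\
\Delta x&=6x(x-1)-2y^2+\tfrac32x\big(|S|^2+|D|^2\big)+y\la S,D\ra,
\label{eq:lap}\\
\dv S&=4(x-1)+\tfrac12\big(|D|^2-|S|^2\big).\label{eq:divS}
\end{align}
\end{lem}

\begin{proof}
Differentiating $W\omega_1=\lambda_1\omega_1$ gives
\begin{equation}\label{eq:dW}
(\nabla W)\omega_1=d\lambda_1\otimes\omega_1
+(\lambda_1-\lambda_2)\,p\otimes\omega_2+(\lambda_1-\lambda_3)\,q\otimes\omega_3 .
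\end{equation}
As $W$ is divergence free, $\sum_k e_k\lrcorner\,(\nabla_{e_k}W)\omega_1=0$,
that is,
\[
J_1\nabla\lambda_1+(\lambda_1-\lambda_2)J_2p+(\lambda_1-\lambda_3)J_3q=0 .
\]
Applying $J_1$, we find
$\nabla\lambda_1=(\lambda_1-\lambda_2)\alpha+(\lambda_1-\lambda_3)\beta$.
Hence $2\nabla x=(3x-y)\alpha+(3x+y)\beta$, which is \eqref{eq:grad}.

Next let $e=\omega_1/\sqrt2$. We differentiate
$d\lambda_1=\la(\nabla W)e,e\ra$ and use \eqref{eq:dW}:
\[
\Delta\lambda_1=\la(\Delta W)e,e\ra
+2(\lambda_1-\lambda_2)|p|^2+2(\lambda_1-\lambda_3)|q|^2 .
\]
Together with \eqref{eq:W11} and \eqref{eq:pq}, this gives \eqref{eq:lap}.

Finally put $\xi=\sum_k(\nabla_{e_k}J_1)e_k=-d^*\omega_1$, so that
$S=J_1\xi$. Since $J_1$ and its derivatives are skew-symmetric,
\[
\dv S=-|\xi|^2-\sum_k\la\nabla_{e_k}\xi,J_1e_k\ra
=-|S|^2+\la dd^*\omega_1,\omega_1\ra .
\]
The length of $\omega_1$ is constant, so
$-\la\Delta\omega_1,\omega_1\ra=|\nabla\omega_1|^2=2|p|^2+2|q|^2$. By
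\eqref{eq:Wom},
\[
\la dd^*\omega_1,\omega_1\ra=|p|^2+|q|^2-2\lambda_1+\frac s3
=|p|^2+|q|^2+4(x-1),
\]
and \eqref{eq:divS} follows from \eqref{eq:pq}.
\end{proof}

\subsection*{Across the multiple locus}
Convexity preserves a part of \eqref{eq:lap}, with no assumption on the set
where $\lambda_1=\lambda_2$.

\begin{lem}\label{lem:convex}
In the sense of distributions on $M$,
\[
\Delta\Big(\frac{x^3}3\Big)\geq 6x^3(x-1)-2x^2y^2 .
\]
\end{lem}

\begin{proof}
Regard $x$ and $y$ as functions on the space of tracefree symmetric
$3\times3$ matrices, and denote by $z$ the right-hand side of the inequality,
a continuous function on that space. The function $x=-\lambda_1/2$ is convex
and nonnegative, so $f=x^3/3$ is convex. Let $B(A)=-6A-6A^2+2|A|^2\Id$. If
$A$ has simple eigenvalues, which is true almost everywhere, the computation
\eqref{eq:W11} shows that $df_A(B(A))=z(A)$.

Let $f_\varepsilon=\rho_\varepsilon*f$, where $\rho_\varepsilon\geq0$ is a
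radial mollifier. This function is smooth, convex and invariant under
orthogonal conjugation. Therefore $f_\varepsilon(W)$ is a smooth function on
$M$, and by \eqref{eq:WW} and convexity,
\[
\Delta\big(f_\varepsilon(W)\big)\geq(df_\varepsilon)_W\big(B(W)\big).
\]
Since $df$ is locally bounded and $B$ is smooth,
\[
(df_\varepsilon)_A\big(B(A)\big)
=\int\rho_\varepsilon(A-A')\,df_{A'}\big(B(A)\big)\,dA'
=(\rho_\varepsilon*z)(A)+O(\varepsilon),
\]
locally uniformly in $A$. We conclude by letting $\varepsilon\to0$.
\end{proof}

\section{A divergence inequality}\label{sec:div}

We assume \eqref{eq:H} from now on. Lemma \ref{lem:convex} is not sufficient
by itself, because the coefficient of $y^2$ has the wrong sign at $x=1$. We
therefore bring in the field $S$ on the region $x>\frac12$. Define two $C^1$
functions on $[0,\infty)$ by
\[
\psi(x)=\tfrac{12}5\,(2x-1)_+^2,\qquad \gamma(x)=x^2-\frac{2\psi(x)}{3x},
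\]
where $t_+=\max(t,0)$ and $\gamma(0)=0$, and consider the vector field
\begin{equation}\label{eq:V}
V=\gamma(x)\nabla x+\psi(x)S .
\end{equation}
On $\{x<\frac12\}$ this means $V=\nabla(x^3/3)$. On $\{x>\frac25\}$ it is a
$C^1$ vector field, by Remark \ref{rem:simple}.

\begin{prop}\label{prop:div}
In the sense of distributions on $M$,
\[
\dv V\geq Z:=6x^3(x-1)-2\gamma(x)\,y^2 .
\]
\end{prop}

\begin{proof}
The statement is local. On $\{x<\frac12\}$ it is Lemma \ref{lem:convex}, so we
work at a point where $x>\frac25$. Note that
\begin{equation}\label{eq:relation}
\psi+\tfrac32x\gamma=\tfrac32x^3 .
\end{equation}
By Lemma \ref{lem:identities} and \eqref{eq:relation}, $\dv V=Z+Q$ with
\begin{align*}
2Q={}&(3x\gamma-\psi)|S|^2+(3x\gamma+\psi)|D|^2+2\gamma y\la S,D\ra\\
&+2\psi'\la\nabla x,S\ra+2\gamma'|\nabla x|^2 .
\end{align*}
Put $n=2\nabla x/(3x)$ and $\theta=y/(3x)\in[0,1)$. By \eqref{eq:grad},
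$S=n-\theta D$, and substitution gives
\begin{align*}
2Q={}&\big(3x\psi'-\psi+3x\gamma+\tfrac92x^2\gamma'\big)|n|^2
-\theta\,(3x\psi'-2\psi)\la n,D\ra\\
&+(1-\theta^2)(3x\gamma+\psi)|D|^2 .
\end{align*}
Applying the operator $3x\frac d{dx}-1$ to \eqref{eq:relation} shows that the
coefficient of $|n|^2$ is $12x^3$. Moreover $3x\gamma+\psi=3x^3-\psi$. If
$x\leq\frac12$, then $\psi=\psi'=0$ and $Q\geq0$. If $x\geq\frac12$, then
\[
2Q=12x^3|n|^2-\tfrac{24}5\,\theta\,(2x-1)(4x+1)\la n,D\ra
+\tfrac35(1-\theta^2)P(x)|D|^2,
\]
where $P(x)=5x^3-4(2x-1)^2$. This quadratic form is positive definite provided
that
\[
4y^2(2x-1)^2(4x+1)^2<5x^3P(x)\,(9x^2-y^2).
\]
Since $y\leq Y(x)$, this follows from Lemma \ref{lem:disc} below, after
division by $x^5$.
\end{proof}

\begin{lem}\label{lem:disc}
Let $h(x)=(2x-1)Y(x)/x^2$. For $\frac12\leq x\leq\frac32$, one has $P(x)>0$
and
\[
L(x):=4h(x)^2\,\frac{(4x+1)^2}{x}\ <\
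R(x):=5P(x)\Big(9-\frac{Y(x)^2}{x^2}\Big).
\]
\end{lem}

\begin{proof}
As $P'=(5x-4)(3x-4)$, the function $P$ increases up to $\frac45$, decreases on
$[\frac45,\frac43]$ and then increases again. Its relevant values are
\[
P(\tfrac12)=\tfrac58,\quad P(\tfrac34)=\tfrac{71}{64},\quad
P(\tfrac9{10})=\tfrac{217}{200},\quad P(1)=1,\quad P(\tfrac43)=\tfrac{20}{27},
\]
so $P>0$. Note also that $(4x+1)^2/x$ is increasing for $x\geq\frac14$.

On $[\frac12,\frac34]$ the function $Y/x$ decreases from $\frac{15}7$, so $R$
is increasing. The function $h=\frac17(-18+33x^{-1}-12x^{-2})$ increases from
$0$ to its maximum $\frac{75}{112}$, attained at $x=\frac8{11}$. Hence $L$ is
increasing on $[\frac12,\frac8{11}]$, and
$L\leq4(\frac{75}{112})^2\cdot\frac{64}3<38.3$ on $[\frac12,\frac34]$. In the
table below, $R$ is evaluated at the left endpoint of each interval, and $L$
at the right endpoint of the first four.
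\[
\begin{array}{c|ccccc}
x\in&[.50,.55]&[.55,.60]&[.60,.64]&[.64,.68]&[.68,.75]\\ \hline
L<&8.3&21.2&29.5&34.9&38.3\\
R>&13.7&22.3&30.0&35.1&39.3
\end{array}
\]

On $[\frac34,\frac32]$ we have $Y\leq x$, so $R\geq40P$. The identities
\[
(2x-1)(\tfrac32-x)=\tfrac23x^2-\tfrac83(x-\tfrac34)^2=\tfrac12-2(x-1)^2
\]
give $h\leq\frac23$ and $h\leq1/(2x^2)$. On $[\frac34,\frac9{10}]$ the first
bound yields $L<41.8$, whereas $R\geq43.4$. The second bound yields
$L\leq(4x+1)^2/x^5$, a decreasing function. Thus $L<35.9$ and $R\geq40$ on
$[\frac9{10},1]$, while $L\leq25$ and $R\geq\frac{800}{27}>29$ on
$[1,\frac32]$.
\end{proof}

\section{Positivity of the corrected integrand}\label{sec:pos}

We now add $Z$ to the function $\sigma$ of \eqref{eq:sigma}. The result is
\begin{equation}\label{eq:F}
F(x,y)=\sigma+Z=3(1-x)^2(1+2x+2x^2)-\big(1+2\gamma(x)\big)y^2 .
\end{equation}
Since $\gamma(1)=-\frac35$, we have $F(1,y)=y^2/5$. So the sign has been
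corrected on the tensors \eqref{eq:example}, and it remains to treat the rest
of the region \eqref{eq:Y}.

\begin{prop}\label{prop:pos}
For $0\leq x\leq\frac32$ and $0\leq y\leq Y(x)$, one has $F(x,y)\geq0$, with
equality only at $(x,y)=(1,0)$.
\end{prop}

\begin{proof}
For $x\geq\frac12$ and $u=1-x$,
\begin{equation}\label{eq:B}
5x\big(1+2\gamma(x)\big)=-1+29u-34u^2-10u^3 .
\end{equation}
This is negative for $-\frac12\leq u\leq0$, which settles the case
$1\leq x\leq\frac32$. For $x<1$, the function $F$ is affine in $y^2$ and
positive at $y=0$. It is therefore enough to show that
$F_*(x):=F(x,Y(x))$ is positive. There are three ranges.

\smallskip
(i) For $0\leq x\leq\frac12$ we have $\gamma=x^2$, and
\[
49F_*=3+6x\,(36-86x+23x^2+22x^3).
\]
The cubic decreases on $[0,\frac12]$ and equals $\frac32$ at $x=\frac12$.
Hence $F_*>0$.

\smallskip
(ii) For $\frac12\leq x\leq\frac34$, put $t=2x-1\in[0,\frac12]$. Then
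\begin{align*}
\tfrac{1960}3\,xF_*&=50-385t+1780t^2-2730t^3+1254t^4+55t^5\\
&=(5-38t+35t^2)^2+(25-5t-14t^2-70t^3)+29t^4+55t^5,
\end{align*}
and the second bracket is at least $\frac{41}4$.

\smallskip
(iii) For $\frac34\leq x<1$ we have $u\in(0,\frac14]$ and $Y=\frac12+u$. By
\eqref{eq:B},
\begin{align*}
20\,xF_*&=1-25u+222u^2-630u^3+656u^4-80u^5\\
&=\big(1-\tfrac{25}2u+24u^2\big)^2+u^2\big(\tfrac{71}4-30u\big)+80u^4(1-u),
\end{align*}
which is positive.
\end{proof}

\section{The global inequalities}\label{sec:proofs}

Propositions \ref{prop:div} and \ref{prop:pos} together state that, under
\eqref{eq:H},
\begin{equation}\label{eq:key}
\sigma+\dv V\ \geq\ F(x,y)\ \geq\ 0
\end{equation}
in the sense of distributions. If $F$ vanishes identically, then $x\equiv1$
and $y\equiv0$, and \eqref{eq:lap} gives $S=D=0$. By \eqref{eq:pq} the local
eigenform $\omega_1$ is then parallel, so $g$ is locally K\"ahler, compatibly
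with the orientation. Conversely, such a metric has $(x,y)\equiv(1,0)$ and
$\sigma\equiv0$.

\subsection*{Proof of Theorem \ref{th:weyl}}
Testing \eqref{eq:key} against the constant function $1$ gives
$\int_M\sigma\geq\int_MF\geq0$, which is \eqref{eq:weyl}. The equality case
has just been described.\qed

\subsection*{Proof of Theorem \ref{th:main}}
Orient $M$ so that $\tau\geq0$. By Lemma \ref{lem:sec}, Theorem \ref{th:weyl}
applies, and \eqref{eq:CW} gives
\[
8\pi^2(\chi-3\tau)=\int_M\big(3|W^-|^2+2\sigma\big)\geq3\int_M|W^-|^2\geq0 .
\]
If $\chi=3\tau$, then $g$ is locally K\"ahler-Einstein with $W^-=0$. Its
holomorphic sectional curvature is then a negative constant, and the universal
cover is homothetic to $\chii$. Conversely, on a quotient of $\chii$ the
integrand of \eqref{eq:CW} vanishes for one of the two orientations.\qed

\subsection*{Proof of Theorem \ref{th:ache}}
We use the definition of ACHE metrics in \cite{BH}. Outside a compact set,
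$M$ is a product $[r_0,\infty)\times X$, and a constant multiple of $g$
differs from
\[
dr^2+e^{2r}\eta^2+e^r\,d\eta(\cdot,J\cdot)
\]
by a tensor which decays exponentially with all its derivatives. Here $\eta$
is a contact form for the CR structure $J$ of $X$. In particular, the shell
$\{T\leq r\leq T+1\}$ has volume $O(e^{2T})$, the functions $|\nabla r|$ and
$\Delta r$ are bounded, and $|\nabla W|\to0$ at infinity.

By \cite[Theorems 1.1 and 1.2]{BH},
\begin{equation}\label{eq:BH}
8\pi^2\big(\chi(M)-3\tau(M)+\nu(X)\big)=\int_M\big(3|W^-|^2+2\sigma\big).
\end{equation}
We also need the estimates from which convergence is deduced in
\cite[\S6]{BH}. First, $W^-\in L^2$. Second, up to an error
$O(e^{-(2+\varepsilon)r})$ with $\varepsilon>0$, the tensor $W$ is the sum of
a tensor with the K\"ahler eigenvalues $(-2,1,1)$ and of a term $O(e^{-2r})$
orthogonal to it. Hence
\[
y=O(e^{-2r}),\qquad\sigma=O(e^{-(2+\varepsilon)r}),
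\]
and we may assume $\varepsilon\leq2$. So $\sigma$ is integrable, and
$x-1=O(e^{-(2+\varepsilon)r})$ by \eqref{eq:sigma}. Moreover $|D|\to0$ at
infinity by \eqref{eq:dW}. Using \eqref{eq:grad}, we rewrite \eqref{eq:V} near
infinity as
\[
V=\nabla\Big(\frac{x^3-1}3\Big)-\frac{\psi(x)}{3x}\,yD
=\nabla\Big(\frac{x^3-1}3\Big)+o(e^{-2r}).
\]

Let $\zeta_T=\zeta(r-T)$, extended by $1$ to the interior, where $\zeta$ is
smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on
$[1,\infty)$. Then
\[
-\int_M\la V,\nabla\zeta_T\ra=\int_M\frac{x^3-1}3\,\Delta\zeta_T+o(1)
\longrightarrow0\qquad\text{as }T\to\infty .
\]
Testing \eqref{eq:key} against $\zeta_T$ and letting $T\to\infty$, we obtain
$\int_M\sigma\geq\int_MF\geq0$. The inequality now follows from
\eqref{eq:BH}. Equality holds exactly when $F$ and $W^-$ vanish identically,
that is, when $g$ is locally homothetic to $\chii$.\qed

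\begin{rem}
The Einstein equation entered the proof of \eqref{eq:key} only through the
facts that $s$ is a negative constant and that $W^+$ is divergence free.
Theorem \ref{th:weyl} therefore holds for every metric with these two
properties which satisfies \eqref{eq:H}.
\end{rem}

\end{document}
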